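\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal $L^2$-approximation of occupation times\\ for all symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

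\begin{document}
\maketitle

\begin{abstract}
The time spent above a level by a symmetric L\'evy process is estimated from $n$ equidistant observations with step size $\Delta_n$. Let $N_n$ be the expected number of observed crossings of the level. For every process and every level, the Riemann sum, the trapezoidal rule and the best estimator have mean squared errors of order $\Delta_n^2N_n$, with absolute constants. The trapezoidal rule is asymptotically efficient if and only if $N_{2n}/N_n\to1$, and exact constants are found under regular variation. Without symmetry, rate optimality can fail. For symmetric stable processes no kernel estimator of the local time is efficient, which confirms a conjecture of Altmeyer and Le Gu\'evel.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a real L\'evy process. Fix a horizon $T>0$ and a level $y\in\R$, and write $g=\I_{[y,\infty)}$. The occupation time above $y$ and, when it exists, the local time at $y$ are
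\[
\cO_T(y)=\int_0^Tg(X_t)\,dt\quad\text{and}\quad L_T(y)=-\frac{d}{dy}\cO_T(y).
\]
Suppose that $X$ is observed only at $t_k=k\Delta_n$, $0\le k\le n$, where $\Delta_n=T/n$, and let $\cG_n$ be generated by the observations. The best estimator in $L^2$ is $\E[\cO_T(y)|\cG_n]$, whose evaluation requires the law of the bridges of $X$. The Riemann sum and its trapezoidal version,
\[
\hat\cO_{T,n}(y)=\Delta_n\sum_{k=0}^{n-1}g(X_{t_k})\quad\text{and}\quad
\tilde\cO_{T,n}(y)=\hat\cO_{T,n}(y)+\frac{\Delta_n}2\bigl(g(X_T)-g(X_0)\bigr),
\]
require no such knowledge. An estimator is \emph{rate optimal} if the ratio of its mean squared error to the minimal one stays bounded as $n\to\infty$, and \emph{asymptotically efficient} if this ratio tends to one. We determine when these two estimators have these properties.

For diffusions the rate $\Delta_n^{3/4}$ was obtained in \cite{NO}. Upper bounds for wider classes of processes are given in \cite{Alt,BDG,GKK}, under regularity assumptions on the marginal laws or the transition semigroup. Limit theorems for the conditional expectations are proved in \cite{IP} for Brownian motion with drift and in \cite{AJP} for stable processes of index $1<\alpha<2$. The closest work, and our starting point, is that of Altmeyer and Le Gu\'evel \cite{ALG} on symmetric $\alpha$-stable processes. At the level $y=0$ they compute both errors asymptotically and find that the Riemann sum is efficient exactly when $\alpha\le1$. For $\alpha>1$ they also obtain rate optimality at every level. They expect their results to extend to other L\'evy processes, and they conjecture that the Riemann estimator of the local time is not efficient.

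We treat all symmetric L\'evy processes and all levels, with no assumption on scaling, densities or moments. The errors turn out to be governed by the expected number $N_n$ of level crossings of the sampled path. Both estimators are always rate optimal, and they lose at most an absolute constant. Efficiency is characterised by the growth of $N_n$. If the characteristic exponent is regularly varying with index $\alpha$, we find the exact constants and show that the threshold is $\alpha=1$ at every level. It is natural to ask whether rate optimality holds for \emph{all} L\'evy processes, and we show by an example that it does not. Finally, we prove the conjecture on local times, for every kernel and every bandwidth.

The upper bounds use the Markov property and a bound on time derivatives of transition probabilities, as in \cite{GKK}. No hypothesis is needed for this bound, because it follows from a theorem of Arak \cite{Arak} on compound Poisson approximation. The lower bounds compare the path with the one in which two adjacent pieces have been exchanged. A different coupling of paths with equal observations is used for lower bounds in \cite{MGY}.

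Section \ref{sec:levy} introduces the crossing numbers. The errors of the two quadrature rules are described in Section \ref{sec:riemann} and compared with the minimal error in Section \ref{sec:optimal}. Section \ref{sec:proofs} contains the proofs.

\section{Main results}

\subsection{Symmetric L\'evy processes}\label{sec:levy}

Except in Theorem \ref{thm:counter}, $X$ is a symmetric L\'evy process with $X_0=0$ which is not identically zero. Thus $\E[e^{iuX_t}]=e^{-t\Psi(u)}$ with an even function $\Psi\ge0$. Compound Poisson processes and processes with singular marginals are allowed. The three errors are
\begin{gather*}
R_n=\norm{\cO_T(y)-\hat\cO_{T,n}(y)}_{L^2(\P)}^2,\qquad
\tilde R_n=\norm{\cO_T(y)-\tilde\cO_{T,n}(y)}_{L^2(\P)}^2,\\
V_n=\norm{\cO_T(y)-\E[\cO_T(y)|\cG_n]}_{L^2(\P)}^2\le\min(R_n,\tilde R_n),
\end{gather*}
and the expected number of observed crossings is
\[
N_n=\sum_{k=1}^n\P\bigl(g(X_{t_k})\ne g(X_{t_{k-1}})\bigr).
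\]

\begin{proposition}\label{prop:N}
We have $0<N_1\le N_n\le\sqrt n$ and $N_n\to N_\infty:=\sup_nN_n$. If $y=0$ and $X$ is not compound Poisson, then $N_\infty=\infty$. In all other cases $t\mapsto g(X_t)$ is continuous in probability on $[0,\infty)$.
\end{proposition}

The bound $N_n=O(\sqrt n)$ is known for arbitrary random walks \cite{SW}.

\subsection{Results for the Riemann estimators}\label{sec:riemann}

The first result is non-asymptotic.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all $X$, $y$, $T$ and $n$,
\[
\max(R_n,\tilde R_n)\le C\Delta_n^2N_n\le CT^{1/2}\Delta_n^{3/2}.
\]
\end{theorem}

So no symmetric L\'evy process has a slower rate than Brownian motion. For exact asymptotics, we call $(N_n)$ regularly varying with index $\beta$ if $N_{n'}/N_n\to t^\beta$ whenever $n'/n\to t\in(0,\infty)$. Let $\zeta$ be the Riemann zeta function.

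\begin{theorem}\label{thm:zeta}
If $(N_n)$ is regularly varying with index $\beta$, then $0\le\beta\le1/2$ and
\[
\tilde R_n\sim-\zeta(\beta-1)\,\Delta_n^2N_n.
\]
If $N_\infty=\infty$, the same holds for $R_n$.
\end{theorem}

The constant is $1/12$ for $\beta=0$ and approximately $0.2079$ for $\beta=1/2$.

\subsection{Optimal estimation results}\label{sec:optimal}

No estimator improves on Theorem \ref{thm:upper} by more than an absolute factor.

\begin{theorem}\label{thm:lower}
For all $X$, $y$, $T$ and $n$,
\[
V_n\ge10^{-7}\Delta_n^2\Bigl(N_n-\frac1{2\sqrt n}\Bigr).
\]
Consequently, $\limsup_n\max(R_n,\tilde R_n)/V_n$ is bounded by an absolute constant, and both estimators are rate optimal for every symmetric L\'evy process at every level.
\end{theorem}

Efficiency holds exactly when doubling the sampling frequency reveals a vanishing proportion of new crossings.

\begin{theorem}\label{thm:eff}
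The trapezoidal rule is asymptotically efficient if and only if
\begin{equation}\label{eq:slow}
N_{2n}/N_n\to1.
\end{equation}
In this case
\[
V_n\sim\tilde R_n\sim\frac{\Delta_n^2N_n}{12}\quad\text{and}\quad R_n\sim\Delta_n^2\Bigl(\frac{N_n}{12}+\frac{N_1}4\Bigr).
\]
The Riemann sum is asymptotically efficient if and only if \eqref{eq:slow} holds and $N_\infty=\infty$.
\end{theorem}

Under regular variation the criterion can be read off from $\Psi$. Let $Z$ be the symmetric stable process with exponent $|u|^\alpha$, and put
\[
\kappa_\alpha=\frac1{\E|Z_1|}\int_\R\E\Bigl[\Var\Bigl(\int_0^1\I_{\{Z_s\ge x\}}ds\Bigm|Z_1\Bigr)\Bigr]dx,\qquad1<\alpha\le2.
\]

\begin{theorem}\label{thm:rv}
Let $\Psi$ be regularly varying at infinity with index $\alpha\in[0,2]$, and let $y\in\R$.
\begin{enumerate}
\item If $\alpha\le1$, then \eqref{eq:slow} holds.
\item If $\alpha>1$, then $X_t$ has a continuous density $f_t$, and $\bar f(y)=\int_0^Tf_t(y)dt$ is finite and positive. If $a_n\to0$ and $\Delta_n\Psi(1/a_n)\to1$, then
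\[
N_n\sim\E|Z_1|\,\bar f(y)\frac{a_n}{\Delta_n},\qquad
R_n\sim\tilde R_n\sim-\zeta(-1/\alpha)\Delta_n^2N_n,\qquad
V_n\sim\kappa_\alpha\Delta_n^2N_n,
\]
and $\kappa_\alpha<-\zeta(-1/\alpha)$.
\end{enumerate}
\end{theorem}

For stable processes with $\alpha\le1$, the levels $y\ne0$ were not covered in \cite{ALG}. They behave differently from $y=0$, where the errors are of order $\Delta_n^2\log n$ for $\alpha<1$ and $\Delta_n^2(\log n)^2$ for $\alpha=1$.

\begin{corollary}\label{cor:stable}
Let $\Psi(u)=|u|^\alpha$ and $y\ne0$. If $\alpha=1$, then
\[
R_n\sim\tilde R_n\sim V_n\sim\frac{\log(1+T^2/y^2)}{12\pi^2}\,\Delta_n^2\log n.
\]
If $0<\alpha<1$, then
\[
\lim_{n\to\infty}\frac{\tilde R_n}{\Delta_n^2}=\lim_{n\to\infty}\frac{V_n}{\Delta_n^2}
=\frac{\Gamma(\alpha)\sin(\pi\alpha/2)}{12\pi}\int_0^T\E|X_t-y|^{-\alpha}dt<\infty,
\]
and the Riemann sum is not asymptotically efficient.
\end{corollary}

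Symmetry cannot be dropped from Theorems \ref{thm:upper} and \ref{thm:lower}, even for processes with all moments.

\begin{theorem}\label{thm:counter}
Let $T=1$ and $y=1/3$. There is a L\'evy process with bounded positive jumps such that, for infinitely many $n$,
\[
V_n\le21\,n^{-3/2}\quad\text{and}\quad\min(R_n,\tilde R_n)\ge\frac1{n\log n}.
\]
\end{theorem}

The last result concerns the conjecture stated before Theorem 7 of \cite{ALG}.

\begin{theorem}\label{thm:local}
Let $\Psi(u)=|u|^\alpha$ with $1<\alpha\le2$, and let $y\in\R$. There are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all Borel functions $F_0,\dots,F_n$,
\[
\Bigl\|L_T(y)-\sum_{k=0}^nF_k(X_{t_k})\Bigr\|_{L^2(\P)}^2\ge(1+c)\,\norm{L_T(y)-\E[L_T(y)|\cG_n]}_{L^2(\P)}^2.
\]
\end{theorem}

The choice $F_k=\frac{\Delta_n}{2h_n}\I_{[y-h_n,y+h_n]}$ for $k<n$ and $F_n=0$ gives the estimator of \cite{ALG}, which is therefore inefficient for every bandwidth $h_n$.

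\begin{remark}
\begin{enumerate}
\item For stable processes, the formula for $V_n$ in Theorem \ref{thm:rv}(ii) is \cite[Theorem 5]{ALG}. The value $\kappa_2\approx0.0811$ follows from \cite{IP}. Hence $R_n/V_n$ tends to approximately $2.56$ whenever $X$ has a Gaussian component.
\item For stable processes with $\alpha>1$ and $y=0$, our constant for $R_n$ is one quarter of the one printed in Theorem 3 of the arXiv version of \cite{ALG}. The factor $1/4$ is present in the proof given there.
\item We have not determined the best constants in Theorems \ref{thm:upper} and \ref{thm:lower}, nor characterised the asymmetric processes for which rate optimality holds.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

We measure time in units of $\Delta_n$ and put $Y_t=X_{t\Delta_n}$ and $\xi_t=g(Y_t)$. Then $Y$ is a symmetric L\'evy process whose law depends on $n$. Its filtration is denoted by $(\cF_t)$. Sums over $k$ run from $0$ to $n-1$ unless stated otherwise. Define
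\[
p_t(x)=\P\bigl(g(x+Y_t)\ne g(x)\bigr),\qquad m_n(t)=\sum_k\P(\xi_k\ne\xi_{k+t}),\qquad\mu_n(t)=\frac{m_n(t)}{N_n}.
\]
The sign $\sigma(x)=1-2g(x)$ is the direction of the level as seen from $x$. Let $H_x=[y-x,\infty)$ for $x<y$ and $H_x=(x-y,\infty)$ for $x\ge y$. Then $H_x\subset(0,\infty)$, and $g(x+b)\ne g(x)$ if and only if $\sigma(x)b\in H_x$. Lemmas \ref{lem:arak}--\ref{lem:stat}, which are used throughout, are in Section \ref{sec:aux}.

\subsection{Proofs of results for the Riemann estimators}

\subsubsection{Proof of Proposition \ref{prop:N}}

A non-degenerate symmetric infinitely divisible law has support unbounded on both sides, so $N_1>0$. The triangle inequality gives $N_1\le N_n$, and Lemma \ref{lem:elem}(iv) gives $N_n\le\sqrt n$.

If $X$ is compound Poisson, then $g(X_t)$ is continuous in probability on $[0,\infty)$. Otherwise $X_t$ has no atoms for $t>0$ \cite[Theorem 27.4]{Sato}. Continuity then holds at every $t>0$, and also at $t=0$ if $y\ne0$. Approximating $0=s_0<\dots<s_l\le T$ by grid points, we get in all cases
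\[
\sum_{i=1}^l\P\bigl(g(X_{s_{i-1}})\ne g(X_{s_i})\bigr)\le\liminf_{n\to\infty}N_n.
\]
The choice $s_i=iT/l$ shows that $N_n\to\sup_lN_l$.

Finally, let $y=0$ and let $X$ not be compound Poisson. For $0<s<t$, the variables $g(X_s)$ and $g(X_t-X_s)$ are independent and uniform on $\{0,1\}$. Hence $\P(g(X_s)\ne g(X_t))\to1/2$ as $s\downarrow0$. The left side of the last display can thus be made arbitrarily large. \qed

\subsubsection{Proof of Theorem \ref{thm:upper}}

Let $\lambda$ be Lebesgue measure on $[0,1]$ minus $(\delta_0+\delta_1)/2$, and put $\eps_k=\int\xi_{k+s}\,\lambda(ds)$. Then $|\eps_k|\le1$ and $\cO_T(y)-\tilde\cO_{T,n}(y)=\Delta_n\sum_k\eps_k$. By Lemma \ref{lem:elem}(i),
\begin{equation}\label{eq:L1}
\E|\eps_k|\le\int_0^1\P(\xi_{k+s}\ne\xi_k)ds+\frac12\P(\xi_{k+1}\ne\xi_k)\le\frac52\P(\xi_{k+1}\ne\xi_k).
\end{equation}
The Markov property and Lemma \ref{lem:arak} give $|\E[\eps_{k+j}|\cF_{k+1}]|\le A(j-1)^{-2}$ for $j\ge2$. As $A\ge1$, every bounded $\cF_{k+1}$-measurable variable $W$ satisfies
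\begin{equation}\label{eq:cov}
|\E[W\eps_{k+j}]|\le4Aj^{-2}\,\E|W|,\qquad j\ge1.
\end{equation}
Expanding the square and taking $W=\eps_k$, we obtain
\[
\tilde R_n\le15A\Delta_n^2\sum_k\E|\eps_k|\le40A\Delta_n^2N_n.
\]
Moreover,
\begin{equation}\label{eq:RR}
\bigl|R_n^{1/2}-\tilde R_n^{1/2}\bigr|\le\tfrac12\Delta_nN_1^{1/2}.
\end{equation}
Proposition \ref{prop:N} completes the proof. \qed

\subsubsection{Proof of Theorem \ref{thm:zeta}}

The range of $\beta$ follows from $N_n\le N_{2n}$ and $N_n\le\sqrt n$. Put $\gamma=1-\beta$. For $t>0$ and $n'=\lfloor n/t\rfloor$, Lemma \ref{lem:stat}(iii) gives $\mu_n(n/n')\to t^\gamma$. In particular $\mu_n(1/j)\to j^{-\gamma}$. By Lemma \ref{lem:stat}(ii),
\[
\limsup_n|\mu_n(t)-\mu_n(n/n')|\le2j^{-\gamma}\quad\text{for every }j\ge1.
\]
Hence $\mu_n(t)\to t^\gamma$ for all $t\ge0$.

Since $2\xi_s\xi_t=\xi_s+\xi_t-|\xi_s-\xi_t|$ and $\lambda$ has total mass zero, we have
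\[
\E[\eps_k\eps_{k+j}]=-\frac12\iint\P(\xi_{k+r}\ne\xi_{k+j+s})\,\lambda(dr)\lambda(ds).
\]
Lemma \ref{lem:stat} and dominated convergence show, for fixed $j\ge0$, that
\begin{equation}\label{eq:cj}
\frac1{N_n}\sum_k\E[\eps_k\eps_{k+j}]\to c_j:=-\frac12\iint|j+s-r|^\gamma\lambda(dr)\lambda(ds).
\end{equation}
The terms with $k+j\ge n$ contribute $o(1)$, by \eqref{eq:L1} and Lemma \ref{lem:elem}(iv). By \eqref{eq:L1} and \eqref{eq:cov}, the sum on the left is at most $10Aj^{-2}N_n$ in modulus for $j\ge1$, with or without these terms. Therefore
\[
\frac{\tilde R_n}{\Delta_n^2N_n}\to\sum_{j\in\Z}c_j,\qquad\text{where }c_{-j}=c_j.
\]

If $\gamma=1$, then $c_0=1/12=-\zeta(-1)$, and the other $c_j$ vanish because $\lambda$ annihilates affine functions. If $\gamma<1$, write $|t|^\gamma=\frac\gamma{\Gamma(1-\gamma)}\int_0^\infty(1-e^{-z|t|})z^{-1-\gamma}dz$. This gives
\[
c_j=\frac\gamma{2\Gamma(1-\gamma)}\int_0^\infty\frac{q_j(z)}{z^{1+\gamma}}dz,\qquad
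q_j(z)=\iint e^{-z|j+s-r|}\lambda(dr)\lambda(ds).
\]
We have $q_0\ge0$ by positive definiteness. For $j\ne0$, $q_j(z)$ is $e^{-z|j|}$ times the product of $\int e^{zs}\lambda(ds)$ and $\int e^{-zs}\lambda(ds)$. Both factors are non-positive by convexity, so $q_j\ge0$. We may therefore sum under the integral. The Fourier coefficients of $\lambda$ equal $-1$ at all non-zero integers and $0$ at zero, so Poisson summation gives $\sum_jq_j(z)=\sum_{m\ge1}4z/(z^2+4\pi^2m^2)$. Thus
\[
\sum_{j\in\Z}c_j=\frac{\pi\gamma\,\zeta(1+\gamma)}{(2\pi)^{1+\gamma}\Gamma(1-\gamma)\cos(\pi\gamma/2)}=-\zeta(-\gamma),
\]
by the functional equation of $\zeta$. The claim for $R_n$ follows from \eqref{eq:RR}. \qed

\subsection{Proofs of optimal estimation results}

Given $\cG_n$, the pieces of $Y$ on the intervals $[k,k+1]$ are independent, and the law of each depends only on its endpoints. Hence $\eta_k=\E[\eps_k|\cG_n]$ is a function of $(Y_k,Y_{k+1})$. As in \cite{ALG,IP}, we obtain
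\begin{gather}
V_n=\Delta_n^2\sum_k\bigl(\E[\eps_k^2]-\E[\eta_k^2]\bigr)=\Delta_n^2\sum_k\E[v(Y_k)],\label{eq:V}\\
\tilde R_n-V_n=\Delta_n^2\,\E\Bigl[\Bigl(\sum_k\eta_k\Bigr)^2\Bigr],\label{eq:excess}
\end{gather}
where $v(x)=\E[\Var(\int_0^1g(x+Y_s)ds\,|\,Y_1)]$.

We next record the effect of exchanging two pieces of a path. Let $\omega,\omega'$ be paths on $[0,h]$ which start at $0$ and end at $a,b$, respectively. Start at $x$ and run first $\omega$, then $\omega'$. The time spent in $[y,\infty)$ exceeds that for the opposite order by
\[
D=\int_0^h\bigl(g(x+\omega_s)-g(x+b+\omega_s)\bigr)ds+\int_0^h\bigl(g(x+a+\omega'_s)-g(x+\omega'_s)\bigr)ds.
\]
Since $g$ is monotone, for $\sigma\in\{-1,1\}$ we have
\begin{equation}\label{eq:swap}
\sigma a\ge0\ge\sigma b\quad\Longrightarrow\quad\sigma D\ge\int_0^h|g(x+a+\omega'_s)-g(x+\omega'_s)|\,ds.
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:lower}}

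We first show that
\begin{equation}\label{eq:vp}
p_{1/2}(x)\le4\cdot640^2\,v(x),\qquad x\in\R.
\end{equation}
Let $\omega,\omega'$ be independent copies of $(Y_s)_{s\le1/2}$. The two concatenations have the same law and the same endpoint, so $\E[D^2]\le4v(x)$. Put $\sigma=\sigma(x)$ and $E=\{\sigma a\in H_x\}$. Then $\P(E)=p_{1/2}(x)$.

Fix $0<s\le1/4$, and let $U=\omega'_s$ and $W=b-U$. On $E$, the set of $u$ with $g(x+a+u)\ne g(x+u)$ is an interval of length $|a|$ containing $0$. It therefore contains $[0,|a|/2)$ or $(-|a|/2,0]$. Condition on $a$, $|U|$ and $|W|$, and suppose that $E$ occurs, $|U|<|a|/2$ and $|W|\ge|U|$. With probability at least $1/4$, $U$ lies in this interval and $\sigma W\le0$. Then $\sigma b\le0$ and the integrand in \eqref{eq:swap} equals one.

Let $U',a'$ be independent copies of $U,a$. Apply in turn Lemma \ref{lem:elem}(i), inequality \eqref{eq:half}, Lemma \ref{lem:elem}(iii) and \eqref{eq:half} again:
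\begin{align*}
\P(E,\,|U|<|a|/2,\,|W|\ge|U|)&\ge\tfrac12\P(E,\,|U|<|a|/2,\,|U'|\ge|U|)\\
&\ge\tfrac14\P(E,\,|U|<|a|/2)\\
&\ge\tfrac1{20}\P(E,\,|a'|\le|a|)\ge\tfrac1{40}\P(E).
\end{align*}
Integration over $s\in(0,1/4]$ gives $\E[|D|\I_E]\ge\P(E)/640$. By the Cauchy--Schwarz inequality, $\E[D^2]\ge\P(E)/640^2$. This proves \eqref{eq:vp}.

Now put $w(t)=\P(\xi_t\ne\xi_{t+1/2})=\E[p_{1/2}(Y_t)]$. Lemma \ref{lem:elem}(ii) gives $w(t)\le4w(t+1/2)$, and so
\[
\P(\xi_k\ne\xi_{k+1})\le w(k)+w(k+1/2)\le w(k)+4w(k+1).
\]
Sum over $k\le n-2$ and bound the remaining term of $N_n$ by Lemma \ref{lem:elem}(iv). With \eqref{eq:V} and \eqref{eq:vp},
\[
N_n-\frac1{2\sqrt n}\le5\sum_kw(k)\le20\cdot640^2\,\Delta_n^{-2}V_n.
\]
This is the lower bound. Rate optimality follows from Theorem \ref{thm:upper} and $N_n\ge N_1>0$. \qed

\subsubsection{Proof of Theorem \ref{thm:eff}}

Let $d_n(s)=\sum_k\P(\xi_k=\xi_{k+1}\ne\xi_{k+s})$ for $0<s<1$. Twice the indicator of this event equals $|\xi_{k+s}-\xi_k|+|\xi_{k+1}-\xi_{k+s}|-|\xi_{k+1}-\xi_k|$. Hence, using Lemma \ref{lem:stat}(i) for the second identity,
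\begin{equation}\label{eq:d}
2d_n(1/2)=N_{2n}-N_n,\qquad\frac{2d_n(s)}{N_n}=\mu_n(s)+\mu_n(1-s)-1+o(1).
\end{equation}

\emph{Sufficiency.} Assume \eqref{eq:slow}. Lemma \ref{lem:stat}(iii) gives $\mu_n(2^{-j})\to2^{-j}$ for every $j$. Write $t\in[0,1]$ as a multiple of $2^{-j}$ plus a remainder smaller than $2^{-j}$. Lemma \ref{lem:stat}(ii) then yields $\limsup_n\mu_n(t)\le t+2^{1-j}$. It also yields $1\le\mu_n(t)+\mu_n(1-t)+o(1)$. Therefore $\mu_n(t)\to t$ on $[0,1]$, and $d_n(s)=o(N_n)$ for each $s$.

We claim that $\sum_k\E|\eta_k|=o(N_n)$. Let $U=Y_{k+s}-Y_k$ and $W=Y_{k+1}-Y_{k+s}$, and write $I_b=|g(Y_k+b)-g(Y_k)|$. Given $\cG_n$, the variables $Y_{k+1-s}$ and $Y_k+W$ have the same law. It follows that
\[
2\eta_k=\sigma(Y_k)\int_0^1\E[\Gamma_k(s)|\cG_n]\,ds,\qquad\Gamma_k(s)=I_U+I_W-I_{U+W}.
\]
Here $\sum_k\E[\Gamma_k(s)]=m_n(s)+m_n(1-s)-N_n=o(N_n)$, and
\[
\Gamma_k(s)^+\le I_U(1-I_{U+W})+I_W(1-I_{U+W})+I_UI_W.
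\]
The expectations of the first two terms sum over $k$ to $d_n(s)$ and $d_n(1-s)$. If $I_UI_W=1$ and $|U|\le|W|$, then $I_U(1-I_{U-W})=1$. The same holds with $U$ and $W$ interchanged. By the symmetry of $U$ and $W$, we get $\sum_k\E[I_UI_W]\le d_n(s)+d_n(1-s)$. Thus $\sum_k\E|\Gamma_k(s)|=o(N_n)$. This sum is at most $5N_n$ by Lemma \ref{lem:elem}(i), and dominated convergence proves the claim.

Since $\E[\eta_k\eta_{k+j}]=\E[\eta_k\eps_{k+j}]$, inequality \eqref{eq:cov} gives
\[
\E\Bigl[\Bigl(\sum_k\eta_k\Bigr)^2\Bigr]\le15A\sum_k\E|\eta_k|=o(N_n).
\]
The computation \eqref{eq:cj} with $j=0$ uses $\mu_n$ only on $[0,1]$, and it gives $\sum_k\E[\eps_k^2]\sim N_n/12$. Now \eqref{eq:V} and \eqref{eq:excess} show that $V_n\sim\tilde R_n\sim\Delta_n^2N_n/12$. Finally,
\[
R_n-V_n=\Delta_n^2\,\E\Bigl[\Bigl(\sum_k\eta_k+\frac{\xi_n-\xi_0}2\Bigr)^2\Bigr]=\Delta_n^2\Bigl(\frac{N_1}4+o(N_n)\Bigr).
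\]

\emph{Necessity.} For $r\ge0$ let $J=[y-r,y+r)$ and $\pi_n(J)=\sum_k\P(Y_k\in J)$. If $\xi_k=\xi_{k+1}\ne\xi_{k+1/2}$, then the increment over $[k+1/2,k+3/4]$ or the one over $[k+3/4,k+1]$ crosses the level. That increment has modulus greater than $r$ or ends in $J$. Hence
\[
d_n(1/2)\le2\P(|Y_{1/4}|>r)\,m_n(1/2)+\sum_k\bigl(\P(Y_{k+3/4}\in J)+\P(Y_{k+1}\in J)\bigr).
\]
By \eqref{eq:d}, Lemma \ref{lem:arak} and $m_n(1/2)\le2N_n$, there is an absolute constant $C$ with
\begin{equation}\label{eq:star}
0\le N_{2n}-N_n\le8\P(|Y_{1/4}|>r)N_n+4\pi_n(J)+C.
\end{equation}
Fix $\theta\in(0,1)$ and choose $r$ with $\P(|Y_{1/4}|>r)\le\theta\le\P(|Y_{1/4}|\ge r)$. We will prove that
\begin{equation}\label{eq:pi}
\pi_n(J)\le C_\theta\bigl(1+\Delta_n^{-2}(\tilde R_n-V_n)\bigr),
\end{equation}
where $C_\theta$ denotes constants depending only on $\theta$. This suffices. Indeed, if $N_\infty<\infty$, then \eqref{eq:slow} holds by Proposition \ref{prop:N}. If $N_\infty=\infty$ and $\tilde R_n/V_n\to1$, then Theorem \ref{thm:upper} and \eqref{eq:pi} give $\pi_n(J)=o(N_n)$. So $\limsup_nN_{2n}/N_n\le1+8\theta$ by \eqref{eq:star}, and $\theta$ is arbitrary.

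To prove \eqref{eq:pi} we may assume $r>0$. Put $B_k=Y_k-Y_{k-1}$. For $1\le k\le n-1$, let $\tau_k$ exchange the increment paths on $[k-1,k]$ and $[k,k+1]$. This involution preserves the law of $Y$ and changes $Y$ only on $(k-1,k+1)$. Define
\[
E_k=\{Y_k\in J,\ \sigma(Y_k)B_k\ge0\ge\sigma(Y_k)B_{k+1}\},\qquad Q_k=\sigma(Y_{k-1})(\I_{E_k}-\I_{E_k}\circ\tau_k).
\]
The variable $Q_k$ is a function of $(Y_{k-1},Y_k,Y_{k+1})$. It changes sign under $\tau_k$, whereas $Q_j$ is invariant under $\tau_k$ for $|j-k|\ge2$. So $\E[Q_jQ_k]=0$ for such $j$. Since $\E[Q_k^2]\le2\P(Y_k\in J)$, the sum $Q=\sum_{k=1}^{n-1}Q_k$ satisfies $\E[Q^2]\le6\pi_n(J)$.

Let $\Sigma=\sum_k\eps_k$. On $E_k$, the points $Y_{k-1}$, $Y_k$ and $Y_{k-1}+B_{k+1}$ are on the same side of the level, so $\tau_k$ does not change the trapezoidal sum. With $\sigma=\sigma(Y_k)$ and $U_s=Y_{k+s}-Y_k$, we get from \eqref{eq:swap}
\begin{equation}\label{eq:test}
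\E[Q_k\Sigma]=\E[\sigma\I_{E_k}(\Sigma-\Sigma\circ\tau_k)]\ge\int_0^1\P\bigl(E_k,\ g(Y_k+U_s)\ne g(Y_{k-1}+U_s)\bigr)ds.
\end{equation}
Fix $s\in[1/4,1/2]$, and let $\rho\ge r$ be a median of $Y_s$ conditioned on $Y_s\ge r$. Lemma \ref{lem:elem}(i) gives $\P(Y_s\ge r)\ge\theta/4$. Consequently,
\[
\P(r\le Y_s\le\rho)\ge\theta/8\qquad\text{and}\qquad\P(Y_t\ge\rho)\ge\theta/16\quad\text{for all }t\ge s.
\]
The event in \eqref{eq:test} occurs if
\[
Y_k\in J,\qquad\sigma B_k\ge\rho,\qquad r\le\sigma U_s\le\rho,\qquad\sigma(B_{k+1}-U_s)\le-\rho.
\]
Indeed, $Y_k+U_s$ is then on the other side of the level from $Y_k$, while $Y_{k-1}+U_s$ is on the same side. Given $\cF_k$, the last two conditions hold with probability at least $\theta^2/128$. For the first two, exchangeability of $B_1,\dots,B_k$ and Chernoff's bound give
\begin{align*}
\P(Y_k\in J,\ \sigma(Y_k)B_k\ge\rho)&=\E\Bigl[\I_J(Y_k)\frac1k\#\{i\le k:\sigma(Y_k)B_i\ge\rho\}\Bigr]\\
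&\ge\frac\theta{32}\bigl(\P(Y_k\in J)-2e^{-k\theta/128}\bigr).
\end{align*}
Here we used that $\#\{i\le k:B_i\ge\rho\}$ and $\#\{i\le k:-B_i\ge\rho\}$ are both binomial, with success probability at least $\theta/16$. Summing over $k$ gives $\pi_n(J)\le C_\theta(1+\E[Q\Sigma])$. As $Q$ is $\cG_n$-measurable, \eqref{eq:excess} yields
\[
\E[Q\Sigma]=\E\Bigl[Q\sum_k\eta_k\Bigr]\le\bigl(6\pi_n(J)\bigr)^{1/2}\Delta_n^{-1}(\tilde R_n-V_n)^{1/2},
\]
and \eqref{eq:pi} follows.

\emph{The Riemann sum.} If $N_\infty<\infty$, then \eqref{eq:slow} holds and the formula for $R_n$ excludes efficiency. If $N_\infty=\infty$, then $R_n\sim\tilde R_n$ by \eqref{eq:RR} and Theorem \ref{thm:lower}. \qed

\subsubsection{Proofs of Theorem \ref{thm:rv} and Corollary \ref{cor:stable}}

We use the theorems of Karamata and Potter \cite[Sections 1.5.4--1.5.6]{BGT}, together with the standard truncation and concentration inequalities
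\[
\P(|X_t|\ge r)\le Ctr\int_0^{1/r}\Psi(u)du,\qquad\P(|X_t-y|\le r)\le Cr\int_0^{1/r}e^{-t\Psi(u)}du.
\]
By Karamata's theorem there is $r_0>0$ such that
\begin{equation}\label{eq:tail}
\P(|X_t|\ge r)\le Ct\Psi(1/r),\qquad0<r\le r_0.
\end{equation}
We also use $\Delta_n\sum_{k=1}^{n-1}e^{-t_k\Psi}\le\min(T,1/\Psi)$. For $\alpha>0$ and $a_n$ as in (ii), the finite-dimensional laws of $Y/a_n$ converge to those of $Z$.

\begin{proof}[Proof of Theorem \ref{thm:rv}(i)]
We may assume $N_\infty=\infty$. Then $X$ is not compound Poisson, so $\Psi$ is unbounded.

Let $\alpha<1$. Given $\theta>0$, choose $r=r_n\to0$ with $\Delta_n\Psi(1/r)=\theta$. For large $n$, \eqref{eq:tail} gives $\P(|Y_{1/4}|>r)\le C\theta$, and Karamata's theorem gives
\[
\pi_n(J)\le1+\frac{Cr}{\Delta_n}\int_0^{1/r}\min(T,1/\Psi(u))\,du\le1+\frac{C'}\theta.
\]
Since $\theta$ is arbitrary, \eqref{eq:slow} follows from \eqref{eq:star}.

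Let $\alpha=1$, and let $\rho_n$ be $N_n^{-1}$ times the sum over $k$ of the laws of $(Y_k-y)/a_n$. By the definition of $N_n$,
\[
\int\P(Y_1/a_n>|x|)\,\rho_n(dx)\le1.
\]
So $(\rho_n)$ is bounded on compact sets, and every vague limit point $\rho$ satisfies $\int\P(Z_1>|x|)\rho(dx)\le1$. The convolution of $\rho_n$ with the law of $Y_1/a_n$ is at most $\rho_n$ plus a measure of mass $1/N_n$. By Fatou's lemma, the convolution of $\rho$ with the law of $Z_1$ is at most $\rho$.

Thus, for continuous $\varphi\ge0$ with compact support, $x\mapsto\int\varphi(x+z)\rho(dz)$ is continuous, non-negative and superharmonic for the Cauchy random walk. This walk visits every open interval infinitely often, so the function is constant by supermartingale convergence. Hence $\rho$ is a multiple of Lebesgue measure. Since $\E|Z_1|=\infty$, we must have $\rho=0$. This shows that $\pi_n(J)=o(N_n)$ for $r=Ka_n$ and every fixed $K$. Letting $K\to\infty$ in \eqref{eq:star} gives \eqref{eq:slow}.
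\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rv}(ii)]
The function $\min(T,1/\Psi)$ is integrable. By Fourier inversion, $\bar f$ is bounded and continuous, and $\bar f_n=\Delta_n\sum_{k=1}^{n-1}f_{t_k}$ converges uniformly to $\bar f$. The process has unbounded variation, so $X_{t/2}$ has support $\R$ \cite[Theorem 24.10]{Sato}. As $f_{t/2}$ is positive near $0$, we get $f_t(y)=\E[f_{t/2}(y-X_{t/2})]>0$.

Let $\varphi_n(x)$ be either $p_1(y+a_nx)$ or $v(y+a_nx)$. By Lemma \ref{lem:elem}(i), $v\le\int_0^1p_s\,ds\le2p_1$. So in both cases $\varphi_n(x)\le2\P(|Y_1|\ge a_n|x|)$. By \eqref{eq:tail},
\[
\sum_k\E\Bigl[\varphi_n\Bigl(\frac{Y_k-y}{a_n}\Bigr)\Bigr]=O(1)+\frac{a_n}{\Delta_n}\int_{|x|\le r_0/a_n}\bar f_n(y+a_nx)\varphi_n(x)\,dx.
\]
If $r_0$ is small, Potter's bounds give $\varphi_n(x)\le C\min(1,|x|^{-\alpha'})$ on the domain of integration, for some $\alpha'>1$.

It remains to identify the pointwise limit of $\varphi_n$. For $p_1$ it is $\P(Z_1>|x|)$, whose integral is $\E|Z_1|$. For $v$, Potter's bounds show that the characteristic function of $Y_t/a_n$ converges in $L^1$. By Fourier inversion and Scheff\'e's lemma, the finite-dimensional laws of $Y/a_n$ converge in total variation. Now $v(y+a_nx)$ is the infimum, over Borel functions $F:\R\to[0,1]$, of
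\[
\int_0^1\!\!\int_0^1\E\bigl[(\I_{\{Y_s/a_n\ge-x\}}-F(Y_1/a_n))(\I_{\{Y_t/a_n\ge-x\}}-F(Y_1/a_n))\bigr]ds\,dt.
\]
This expression converges uniformly in $F$. So $v(y+a_nx)$ converges to the corresponding quantity for $Z$, whose integral over $x$ is $\kappa_\alpha\E|Z_1|$.

Since $a_n/\Delta_n\to\infty$, dominated convergence and \eqref{eq:V} give the formulas for $N_n$ and $V_n$. In particular $(N_n)$ is regularly varying with index $1-1/\alpha>0$. Theorem \ref{thm:zeta} gives the formula for $R_n$ and $\tilde R_n$, and Theorem \ref{thm:eff} gives the strict inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
By Theorems \ref{thm:eff} and \ref{thm:rv} it suffices to compute $N_n=\sum_k\E[\bar F_n(|X_{t_k}-y|)]$, where $\bar F_n(x)=\P(X_{\Delta_n}>x)$. The standard asymptotics of stable densities give
\[
f_t(z)\le Ct|z|^{-1-\alpha},\qquad\frac{\bar F_n(x)}{\Delta_n}\le Cx^{-\alpha},\qquad\frac{\bar F_n(x)}{\Delta_n}\to\frac{\Gamma(\alpha)\sin(\pi\alpha/2)}{\pi x^{\alpha}}.
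\]
For $\alpha<1$, the first bound shows that $\E|X_t-y|^{-\alpha}$ is bounded on $[0,T]$. Dominated convergence then gives the limit of $N_n$.

For $\alpha=1$, the functions $\bar f_n(z)=\Delta_n\sum_{k=1}^{n-1}f_{t_k}(z)$ converge to $\bar f(z)=(2\pi)^{-1}\log(1+T^2/z^2)$, uniformly near $y$. For fixed $\delta>0$, the events $|X_{t_k}-y|>\delta$ contribute $O(1)$ to $N_n$, while $\Delta_n^{-1}\int_{-\delta}^\delta\bar F_n(|x|)dx\sim(2/\pi)\log n$. Letting $\delta\to0$ gives $N_n\sim(2/\pi)\bar f(y)\log n$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:counter}}

For a L\'evy process $X$, not necessarily symmetric, put
\[
b_n(X)=\E[\cO_1(y)-\hat\cO_{1,n}(y)],\qquad e_n(X)=\int_0^1\P\bigl(g(X_t)\ne g(X_{\lfloor nt\rfloor/n})\bigr)dt.
\]
Then $\min(R_n,\tilde R_n)^{1/2}\ge|b_n|-1/(2n)$. Formula \eqref{eq:V} does not use symmetry, and it gives $V_n\le e_n/n$. It is therefore enough to find $X$ such that, for infinitely many $n$,
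\begin{equation}\label{eq:goal}
|b_n(X)|>2(n\log n)^{-1/2}\quad\text{and}\quad e_n(X)<21n^{-1/2}.
\end{equation}
The idea is to make the drift over one step equal to a lattice spacing, so that the observations stay on a lattice.

Call $X$ \emph{elementary} if $X_t=K_t-dt$, where $d\in\R$ and $K$ is a compound Poisson process, possibly zero, with jumps in a finite subset of $\{4^{-j}:j\ge1\}$. Fix such an $X$ and $\epsilon=4^{-l}$ with $l\ge1$. For large $j$, let $a=4^{-j}$ and $n=\epsilon/a^2$, and let $P$ be an independent Poisson process of rate $\Lambda=n-d/a=n+O(\sqrt n)$. For $\kappa\in\{0,1/4\}$ define the elementary process
\[
X^\kappa_t=X_t+a(P_t-\Lambda t)+\kappa at=K_t+aP_t-a(n-\kappa)t.
\]
For large $j$ we have $\sup_{t\le1}\norm{X^\kappa_t-X_t}_{L^2(\P)}\le2\sqrt\epsilon$.

At the observation times $X^\kappa$ lies in $a\Z+[0,a/4]$, whereas $y\in a\Z+a/3$. So $X^0$ and $X^{1/4}$ have the same Riemann sum, and
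\[
b_n(X^{1/4})-b_n(X^0)=\int_0^1\P(y-at/4\le X^0_t<y)\,dt.
\]
The set of $t\in[1/2,1]$ for which $[y/a+nt-1/8,\,y/a+nt)$ contains an integer $i(t)$ has measure $1/16$. For these $t$ the integrand is at least $\P(K_1=0)\P(P_t=i(t))$. Since $i(t)-\Lambda t=O(\sqrt n)$, Stirling's formula bounds this from below by $cn^{-1/2}$, with $c>0$ independent of $j$ and $t$. Hence, for large $j$, the first inequality in \eqref{eq:goal} holds for at least one of the two processes.

For the second inequality, let $k\ge1$, and let $M$ be the number of jumps of $P$ in $(k/n,(k+1)/n]$. A crossing in this interval requires a jump of $K$, or else $|X^\kappa_{k/n}-y|\le a(M+1)$. Given $K$ and $M$, the latter event allows at most $2M+3$ values of $P_{k/n}$. For large $j$, each value has probability at most $(\Lambda k/n)^{-1/2}\le(2/k)^{1/2}$, and $\E[2M+3]\le7$. Thus $e_n(X^\kappa)\le14\sqrt2\,n^{-1/2}+O(1/n)$, as required.

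We have $\P(X^\kappa_t=y)=0$ at the observation times and for all but finitely many $t\le1$. So, for this fixed $n$, the strict inequalities \eqref{eq:goal} persist under sufficiently small perturbations in the norm $\sup_{t\le1}\norm{\cdot}_{L^2(\P)}$.

Starting from $X^{(0)}=0$, we now construct elementary processes $X^{(i)}$ satisfying \eqref{eq:goal} at $n_1<n_2<\cdots$, respectively. Let $\delta_i>0$ be an admissible perturbation size for $X^{(i)}$. At step $i$ choose $\epsilon$ with $2\sqrt\epsilon\le2^{-i}\min(1,\delta_1,\dots,\delta_{i-1})$. Then $X^{(i)}$ converges in $L^2$ to a L\'evy process with jumps in $(0,1/4]$. The limit is within $\delta_i$ of each $X^{(i)}$, so it satisfies \eqref{eq:goal} at every $n_i$. \qed

\subsubsection{Proof of Theorem \ref{thm:local}}

Put $z_k=\Delta_n^{-1/\alpha}(X_{t_k}-y)$. Self-similarity and the formula for the marginals of a bridge give
\[
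\E[L_T(y)|\cG_n]=\Delta_n^{1-1/\alpha}\sum_k\ell(z_k,z_{k+1}),\qquad\ell(x,u)=\frac{\int_0^1f_s(x)f_{1-s}(u)\,ds}{f_1(u-x)}.
\]
The function $\ell$ is continuous, since $f_s\le Cs^{-1/\alpha}$ and $\alpha>1$. The minimal mean squared error is $O(\Delta_n^{1-1/\alpha})$ by \cite[Theorem 7]{ALG}. By orthogonality, it suffices to show that $G=\E[L_T(y)|\cG_n]-\sum_{k=0}^nF_k(X_{t_k})$ satisfies $\E[G^2]\ge c\Delta_n^{1-1/\alpha}$, with $c>0$ independent of the $F_k$. We may assume that $G\in L^2(\P)$.

Given $z_n$ and the $z_k$ with $k$ even, the remaining $z_k$ are independent. Each term of $G$ involves at most one of them. Bounding $\E[G^2]$ from below by the expected conditional variance, we obtain
\[
\E[G^2]\ge\Delta_n^{2-2/\alpha}\sum_{k<n,\ k\text{ odd}}\E[\Phi_k(z_{k-1},z_k,z_{k+1})^2],
\]
where $\Phi_k(x,u,z)=\ell(x,u)+\ell(u,z)-\phi_k(u)-\chi_k(x,z)$ for some Borel functions $\phi_k,\chi_k$. If $t_{k-1}\ge T/2$, the density of $(z_{k-1},z_k,z_{k+1})$ is at least $c\Delta_n^{1/\alpha}$ on $[-1,1]^3$. It therefore remains to bound $\int_{[-1,1]^3}\Phi_k^2$ from below, uniformly in $\phi_k$ and $\chi_k$.

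The mixed difference of $\Phi_k$ in its first two variables equals
\[
\ell(x,u)-\ell(x',u)-\ell(x,u')+\ell(x',u').
\]
The integral of its square over $[-1,1]^4$ is at most an absolute constant times $\int_{[-1,1]^3}\Phi_k^2$. This function is continuous and does not depend on $\phi_k,\chi_k$. At $x=u=1$, $x'=u'=-1$ it takes the value
\[
2\Bigl(\frac1{f_1(0)}-\frac1{f_1(2)}\Bigr)\int_0^1f_s(1)f_{1-s}(1)\,ds<0.
\]
So the required lower bound holds, and $\E[G^2]\ge cn\Delta_n^{2-1/\alpha}=cT\Delta_n^{1-1/\alpha}$ for large $n$. \qed

\subsection{Auxiliary lemmas}\label{sec:aux}

Arak's theorem \cite{Arak}, see also \cite[Chapter V]{AZ} and the introduction of \cite{GZ}, states the following. There is an absolute constant $c_0$ such that, for every probability law $G$ on $\R$ with non-negative characteristic function and every $m\ge1$,
\begin{equation}\label{eq:arak}
\sup_{x\in\R}\Bigl|G^{*m}((-\infty,x])-e^{-m}\sum_{j=0}^\infty\frac{m^j}{j!}G^{*j}((-\infty,x])\Bigr|\le\frac{c_0}m.
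\end{equation}
Smoothness estimates like the next one are familiar in compound Poisson approximation, cf.\ \cite{Cek}. We derive the form that we need from \eqref{eq:arak}.

\begin{lemma}\label{lem:arak}
There is an absolute constant $A\ge1$ such that, for every symmetric L\'evy process $Y$, every interval $I$ (bounded or not), $k\ge1$ and $r\in[0,1]$,
\[
|\P(Y_{k+r}\in I)-(1-r)\P(Y_k\in I)-r\P(Y_{k+1}\in I)|\le Ak^{-2}.
\]
\end{lemma}

\begin{proof}
Let first $Y$ be compound Poisson. Then $F(t)=\P(Y_t\le x)$ has bounded derivatives of all orders on $[0,\infty)$. Apply \eqref{eq:arak} to the law of $Y_{t/m}$, whose characteristic function is positive. If $M$ is Poisson with mean $m$, this gives $|\E[F(tM/m)]-F(t)|\le c_0/m$. By Taylor's formula,
\[
\E[F(tM/m)]-F(t)=\frac{t^2F''(t)}{2m}+O(m^{-3/2}).
\]
Letting $m\to\infty$ yields $|F''(t)|\le2c_0t^{-2}$. The error of linear interpolation on $[k,k+1]$ is therefore at most $c_0/(4k^2)$.

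The marginals of any symmetric L\'evy process are weak limits of those of symmetric compound Poisson processes. So the same bound holds for $I=(-\infty,x]$ whenever $x$ is not an atom of the three laws involved. Monotone limits extend it to all half-lines, and every interval is a difference of two half-lines or is $\R$.
\end{proof}

If $W,W'$ are independent and identically distributed, and $H$ is a half-line unbounded above, then exchanging $W$ and $W'$ shows that
\begin{equation}\label{eq:half}
\P(W\in H,\,W'\le W)\ge\tfrac12\P(W\in H),\qquad\P(W\notin H,\,W'\ge W)\ge\tfrac12\P(W\notin H).
\end{equation}

\begin{lemma}\label{lem:elem}
Let $0\le s\le t$, $r>0$, $x\in\R$ and $k\ge1$.
\begin{enumerate}
\item $\P(Y_s\in H)\le2\P(Y_t\in H)$ for every half-line $H$. In particular, $p_s\le2p_t$.
\item $\E[p_t(x+Y_t)]\ge p_t(x)/4$.
\item $\P(|Y_s|<r)\ge\P(|Y_t|\le2r)/5$.
\item $\P(\xi_{k-1}\ne\xi_k)\le1/(2\sqrt k)$.
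\end{enumerate}
\end{lemma}

\begin{proof}
(i). The increment $Y_t-Y_s$ has either prescribed weak sign with probability at least $1/2$.

(ii). Let $b,b'$ be independent copies of $Y_t$. If $|b'|\in H_x$, $|b|\le|b'|$ and $\sigma(x)b\ge0$, then $|b'|\in H_{x+b}$. By symmetry and \eqref{eq:half},
\[
\E[p_t(x+b)]=\tfrac12\P(|b'|\in H_{x+b})\ge\tfrac14\P(|b'|\in H_x,\,|b|\le|b'|)\ge\tfrac18\P(|b'|\in H_x)=\tfrac14p_t(x).
\]

(iii). The function $h(z)=(1-|z|/r)^+$ has a non-negative integrable Fourier transform. Fourier inversion gives $\E[h(Y_t-z)]\le\E[h(Y_s)]\le\P(|Y_s|<r)$ for every $z$. Now use $\sum_{j=-2}^2h(\cdot-jr)\ge\I_{[-2r,2r]}$.

(iv). This is the usual bound on the influences of a monotone Boolean function. Write $Y_i-Y_{i-1}=s_iW_i$, where $W_i\ge0$ and the $s_i$ are independent uniform signs, independent of $(W_i)$. Then
\begin{align*}
\P(\xi_{k-1}\ne\xi_k)&=\tfrac12\E[g(Y_{k-1}+W_k)-g(Y_{k-1}-W_k)]\\
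&=\E[s_k\xi_k]=\frac1k\E\Bigl[\bigl(\xi_k-\tfrac12\bigr)\sum_{i=1}^ks_i\Bigr],
\end{align*}
by exchangeability. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

The last lemma says that crossing counts hardly depend on the position of the grid.

\begin{lemma}\label{lem:stat}
As $n\to\infty$, the following hold uniformly for $r,s,t$ in bounded subsets of $[0,\infty)$.
\begin{enumerate}
\item $\sum_k\P(\xi_{k+r}\ne\xi_{k+r+t})=m_n(t)+o(N_n)$.
\item $|\mu_n(t)-\mu_n(s)|\le\mu_n(|t-s|)+o(1)$, and $\mu_n(s)\le2\mu_n(t)$ for $s\le t$. In particular, $\mu_n(t)=O(1)$.
\item If $n/n'$ tends to a limit in $(0,\infty)$, then $\mu_n(n/n')=(1+o(1))\dfrac{nN_{n'}}{n'N_n}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $r,t\le K$ and put $w(s)=\P(\xi_s\ne\xi_{s+t})$. For each $b$, the set $\{x:g(x+b)\ne g(x)\}$ is an interval. Conditioning on $Y_{s+t}-Y_s$ therefore shows that $w$ satisfies the interpolation bound of Lemma \ref{lem:arak}. Let $\omega_n\le1$ be the supremum of $w(s)$ over $s\le n+K+1$ and $t\le K$. A shift of $r$ by an integer at most $K$ changes $\sum_kw(k+r)$ by at most $K\omega_n$. For $r\in[0,1]$, summing the interpolation bound gives
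\[
\Bigl|\sum_kw(k+r)-\sum_kw(k)\Bigr|\le2\omega_n+\sum_{k\ge1}\min(\omega_n,Ak^{-2})=O(\sqrt{\omega_n}).
\]
By Proposition \ref{prop:N}, either $N_n\to\infty$, or $g(X_t)$ is uniformly continuous in probability on compact sets and so $\omega_n\to0$. Since $N_n\ge N_1>0$, the error is $o(N_n)$ in both cases.

(ii). The first inequality follows from (i) and the triangle inequality, and the second from Lemma \ref{lem:elem}(i). Boundedness follows because $\mu_n(1)=1$.

(iii). Let $M(\delta)=\int_0^T\P(g(X_s)\ne g(X_{s+\delta}))ds$. Integrating (i) over $r\in[0,1]$ gives $m_n(t)=\Delta_n^{-1}M(t\Delta_n)+o(N_n)$. Apply this to $n$ with $t=n/n'$, and to $n'$ with $t=1$. Both identities involve $M(\Delta_{n'})$, and eliminating it gives the claim.
\end{proof}

\end{document}
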